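\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\T}{\mathbb{T}^N}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf Uniform and quantitative large deviation principles for first-order scalar conservation laws with stochastic forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
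\maketitle

\noindent\textbf{Abstract}:
We study periodic scalar conservation laws with small multiplicative noise. The Freidlin--Wentzell large deviation principle was known in $L^1([0,T];L^1)$ for a fixed bounded initial datum. We prove it in $C([0,T];L^p)$ for every datum in $L^p$, $1\le p<\infty$, uniformly over compact sets of data. For a class of fluxes that contains all real-analytic ones, the principle is also uniform over non-compact sets, including all balls of $L^q$, $q>p$. We further obtain non-asymptotic bounds for tubes whose radius is a power of the noise intensity $\eps$. For bounded $BV$ data they reach the optimal radius, of order $\sqrt\eps$.

\section{Introduction}
We are interested in the probabilities of rare events for a conservation law under weak random forcing, and in how these probabilities depend on the initial state. Fix $T>0$ and let $\T=\R^N/\mathbb{Z}^N$. Let $(\Omega,\mathcal F,\{\mathcal F_t\}_{t\in[0,T]},\PP)$ satisfy the usual conditions and carry a cylindrical Wiener process $W=(\beta_k)_{k\ge1}$ on $\ell^2$. For $\eps\in(0,1]$ consider
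\begin{equation}\label{spde}
du^\eps+\dv A(u^\eps)\,dt=\sqrt\eps\,g(x,u^\eps)\cdot dW\quad\text{in }\T\times(0,T],\qquad u^\eps(0)=u_0,
\end{equation}
with flux $A:\R\to\R^N$, noise coefficient $g=(g_k):\T\times\R\to\ell^2$ and deterministic $u_0$.

Without noise, well-posedness in the class of entropy solutions is due to Kruzhkov \cite{Kr}. Kuznetsov \cite{Ku} turned his doubling of variables into an error estimate. Lions, Perthame and Tadmor \cite{LPT} introduced the kinetic formulation and used it to show that a nonlinear flux regularizes bounded data. Additive noise was treated by Kim \cite{Ki} and by Vallet and Wittbold \cite{VW}, and multiplicative noise by Feng and Nualart \cite{FN} and by Debussche and Vovelle \cite{DV}. Gess and Hofmanov\'a \cite{GH} developed an $L^1$ theory. Quantitative continuous dependence on the noise coefficient, in expectation at a fixed time and for data with some regularity, was obtained by Chen, Ding and Karlsen \cite{CDK} and by Chen and Pang \cite{CP}.

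Large deviations were studied by Mariani \cite{Ma} for conservative noise vanishing together with a viscosity, and by Friz and Gess \cite{FrG} for noises accessible to rough path methods. The result closest to ours is that of Dong, Wu, Zhang and Zhang \cite{DWZZ}. They proved the large deviation principle (LDP) for \eqref{spde} in $L^1([0,T];L^1(\T))$, for a fixed $u_0\in L^\infty(\T)$, a $C^2$ flux with polynomially growing derivatives, and a Lipschitz coefficient $g$. Their theorem was extended to fractional conservation laws by Behera and Majee \cite{BM} and, recently, to obstacle problems by Liu and Zhang \cite{LZ}. Both extensions keep the time-integrated topology and a fixed datum. Applications such as exit problems call for a norm that sees every time, and for estimates that are uniform over bounded, non-compact sets of data; see Salins \cite{Sa}. Uniform principles are available for equations with diffusion, for instance in \cite{FG,ST}, but we know of none for \eqref{spde}.

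Under the hypotheses of \cite{DWZZ}, and with the same rate function, we prove the following.
\begin{enumerate}
\item The LDP holds in $C([0,T];L^p(\T))$ for every $u_0\in L^p(\T)$, $1\le p<\infty$, uniformly over compact sets of data. It fails for $p=\infty$.
\item If the flux satisfies Hypothesis ND below, the LDP is uniform over every set of data for which $|u_0|^p$ is uniformly integrable. Every real-analytic flux satisfies ND.
\item The upper and lower bounds hold at each fixed $\eps$, with explicit errors, for tubes of radius as small as $C\eps^\theta$. For bounded $BV$ data $\theta=1/2$, which is optimal. Under ND, a single $\theta>0$ works on a whole ball of $L^\infty$.
\end{enumerate}
The proof of the first statement uses only that $A$ is continuous and that $g$ is Lipschitz in $u$, measurable in $x$ and of linear growth. It does not use uniqueness for \eqref{spde}.

The main task is to compare a controlled version of \eqref{spde} with the skeleton equation driven by the same control. This reduction is the one behind the criteria of Salins \cite{Sa} and of Matoussi, Sabbagh and Zhang \cite{MSZ}. For one bounded datum the comparison was made in \cite{DWZZ} by doubling the variables, already with a supremum in time. That argument pays for the $L^1$ modulus of continuity of the datum, so it cannot be uniform on a ball. Our main new step removes this cost. We arrange the doubling so that only the regularity of the skeleton enters, and so that the initial error appears with constant one. We then restart it on every dyadic interval $[2^{-j-1}T,2^{-j}T]$ with new mollification parameters. A scale-invariant form of the regularizing effect of \cite{LPT} makes the errors summable down to $t=0$. Because we mollify only in the directions in which the flux is not affine, degenerate directions are allowed. Finally, in place of the variational formula of \cite{BoD,BD}, we use the closely related entropy bound for F\"ollmer's drift \cite{Fo,Le}. This keeps the estimates quantitative and works in any filtration.

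Section 2 contains the hypotheses, the notion of solution and a priori estimates. The main results are stated in Section 3. Section 4 treats the skeleton equation, and Section 5 completes the proofs.

\section{Preliminaries}
We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\T)$ and put $\cE_p=C([0,T];L^p)$. Norms and inner products in $\R^N$ and $\ell^2$ are denoted by $|\cdot|$ and a dot. Let
\[
S_M=\Big\{h\in L^2([0,T];\ell^2):\int_0^T|h|^2dt\le M\Big\},
\]
a compact metrizable space in the weak topology. Let $\mathcal A_M$ be the set of predictable processes with paths a.s.\ in $S_M$. We fix a smooth even function $\chi$, nonincreasing on $\R_+$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$.

\subsection{Hypotheses}
Let $V\subset\R^N$ be the orthogonal complement of $\{n\in\R^N:n\cdot A\text{ is affine on }\R\}$, and let $\Pi$ be the orthogonal projection onto $V$. If $A\in C^2$ we put $a=A'$. Then $a(\xi)-a(\zeta)$ and $a'(\xi)$ belong to $V$.

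\begin{description}
\item[Hypothesis H0] $A$ is continuous, $g$ is Borel, and for some $L$ and all $x,\xi,\zeta$,
\[
|g(x,0)|\le L,\qquad |g(x,\xi)-g(x,\zeta)|\le L|\xi-\zeta|.
\]
\item[Hypothesis H1] H0 holds, $A\in C^2$, and $|g(x,\xi)-g(y,\xi)|\le L_1|x-y|$ for some $L_1$.
\item[Hypothesis H] H1 holds and $A''$ grows at most polynomially.
\item[Hypothesis ND] $A\in C^2$, and for each $R>0$ there are $C>0$ and $\alpha\in(0,1]$ such that
\begin{equation}\label{nd}
\big|\{\xi\in[-R,R]:|c+n\cdot a(\xi)|\le\lambda\}\big|\le C\lambda^\alpha
\end{equation}
for all $\lambda>0$, $c\in\R$ and unit vectors $n\in V$.
\end{description}
H0 is assumed throughout. Hypothesis H is the assumption of \cite{DWZZ}. Hypothesis ND is the condition of \cite{LPT}, except that it is imposed only along $V$.

\begin{lemma}\label{analytic}
Every real-analytic flux satisfies ND.
\end{lemma}
\begin{proof}
For a unit vector $n\in V$ the analytic function $n\cdot a$ is not constant. So at each point one of its derivatives of positive order is nonzero. By compactness, $\{n\in V:|n|=1\}\times[-R,R]$ is covered by finitely many sets $O\times J$, with $J$ an interval, on each of which $|n\cdot a^{(i)}(\xi)|\ge c_0>0$ for some fixed $i\ge1$. The sublevel set estimate of van der Corput (see \cite{CCW}) says that $|\varphi^{(i)}|\ge c_0$ on $J$ implies $|\{\xi\in J:|\varphi(\xi)|\le\lambda\}|\le C_i(\lambda/c_0)^{1/i}$. This gives \eqref{nd} for $\lambda\le1$, and the case $\lambda>1$ is trivial.
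\end{proof}

For $w\in L^1$, $R>0$ and coefficients $g,\tilde g$ as in H0, set
\begin{gather*}
\omega(w,\gamma)=\sup_{z\in V,\,|z|\le\gamma}\|w(\cdot+z)-w\|_1,\qquad
d_R(g,\tilde g)=\int_{\T}\sup_{|\xi|\le R}|g(x,\xi)-\tilde g(x,\xi)|\,dx,\\
\omega_g(\gamma)=\sup_{z\in\R^N,\,|z|\le\gamma}d_R\big(g(\cdot+z,\cdot),g\big).
\end{gather*}
Let $\omega_A$ be the modulus of continuity of $A$ on $[-R-1,R+1]$. The value of $R$ in $\omega_g$ and $\omega_A$ will be clear from the context. Since $x\mapsto g(x,\cdot)$ belongs to $L^1(\T;C([-R,R];\ell^2))$, we have $\omega_g(\gamma)\to0$ as $\gamma\to0$. Under H1, $\omega_g(\gamma)\le L_1\gamma$.

\subsection{Entropy solutions}
For $\eps\in[0,1]$ and $h\in\mathcal A_M$ consider the controlled equation
\begin{equation}\label{ctrl}
du+\dv A(u)\,dt=g(x,u)\cdot h\,dt+\sqrt\eps\,g(x,u)\cdot dW,\qquad u(0)=u_0\in L^1.
\end{equation}
Primes denote derivatives in $\xi$. Let $\mathscr C$ be the set of $\Psi\in C^\infty(\T\times\R)$ such that $\Psi''\ge0$ and, for some $K$, the function $\Psi'$ is constant on each of $\T\times[K,\infty)$ and $\T\times(-\infty,-K]$. Put
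\[
Q_\Psi(x,\xi)=\int_0^\xi\nabla_x\Psi'(x,\zeta)\cdot dA(\zeta),
\]
where the Stieltjes integral is defined by integration by parts. For $\Psi\in\mathscr C$ the function $Q_\Psi$ is bounded and continuous, whatever the growth of $A$. Changing the lower limit adds a function of $x$ with mean zero.

\begin{dfn}\label{sol}
An \emph{entropy solution} of \eqref{ctrl} is an adapted process $u$ with paths in $\cE_1$ and $u(0)=u_0$ such that, for each $\Psi\in\mathscr C$, almost surely, for all $s\le t$,
\begin{multline}\label{ent}
\int_{\T}\Psi(x,u(t))\,dx-\int_{\T}\Psi(x,u(s))\,dx
\le\int_s^t\!\!\int_{\T}\Big(Q_\Psi+\Psi'g\cdot h+\frac\eps2\Psi''|g|^2\Big)(x,u)\,dx\,dr\\
+\sqrt\eps\int_s^t\Big(\int_{\T}(\Psi'g)(x,u)\,dx\Big)\cdot dW.
\end{multline}
\end{dfn}

If $|u|\le R$, then \eqref{ent} holds for \emph{every} smooth $\Psi$ that is convex in $\xi$. Indeed, take $c\ge\max_{x,\,|\xi|\le2R}|\Psi'|$ and replace $\Psi'$ by $\chi(\xi/R)\Psi'+c(1-\chi(\xi/R))\operatorname{sgn}\xi$. This gives an element of $\mathscr C$ that agrees with $\Psi$ for $|\xi|\le R$.

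\subsection{A priori estimates}
\begin{lemma}\label{gron}
Let $h\in\mathcal A_M$, let $b,c\ge0$ be constants, and let $X\ge0$ be continuous and adapted. Suppose that for all $t$
\[
X(t)\le b+c\int_0^t(1+|h|)X\,dr+\int_0^tZ\cdot dW,\qquad |Z|\le c(b+X),
\]
with $Z$ predictable. Then $\E\sup_{t\le T}X(t)^2\le C(c,M,T)\,b^2$.
\end{lemma}
\begin{proof}
Gronwall's lemma, applied pathwise, gives
\[
X^*(t):=\sup_{r\le t}X(r)\le e^{c(T+\sqrt{MT})}\Big(b+\sup_{r\le t}\Big|\int_0^rZ\cdot dW\Big|\Big).
\]
Let $\tau_n$ be the first time at which $X\ge n$. Doob's inequality yields $\E X^*(t\wedge\tau_n)^2\le Cb^2+C\int_0^t\E X^*(r\wedge\tau_n)^2dr$. Apply Gronwall's lemma again and let $n\to\infty$.
\end{proof}

Write $\mathcal T_K(w)=\int_{\{|w|>K\}}|w|^pdx$. We call $\K\subset L^p$ \emph{$p$-uniformly integrable} if $\sup_{w\in\K}\mathcal T_K(w)\to0$ as $K\to\infty$. Compact subsets of $L^p$ and bounded subsets of $L^q$, $q>p$, have this property. Truncation at height $K$ shows that
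\begin{equation}\label{interp}
\|w-\tilde w\|_p^p\le C_p\big(K^{p-1}\|w-\tilde w\|_1+\mathcal T_K(w)+\mathcal T_K(\tilde w)\big).
\end{equation}

\begin{lemma}\label{tail}
Let $1\le p<\infty$ and let $\K$ be $p$-uniformly integrable. Then $\E\sup_{t\le T}\mathcal T_K(u(t))\to0$ as $K\to\infty$, uniformly over all entropy solutions of \eqref{ctrl} with $u_0\in\K$, $\eps\in[0,1]$ and $h\in\mathcal A_M$. The speed depends only on $\K,p,L,M,T$. Such solutions have paths in $\cE_p$ almost surely.
\end{lemma}
\begin{proof}
Fix an even integer $q>p$ and let $\varphi(\xi)=(1+\xi^q)^{p/q}-1$. This function is smooth, convex and comparable to $\min(|\xi|^q,|\xi|^p)$, and $|\xi\varphi'|+\xi^2\varphi''\le C\varphi$. For $K\ge1$ put $\Theta(\xi)=K^p\varphi(\xi/K)+K^{p-q}$. For $|\xi|\le1$ we have $|\Theta'|+\Theta''\le CK^{p-q}$. Hence
\begin{equation}\label{theta}
(1+|\xi|)|\Theta'|+(1+|\xi|)^2\Theta''\le C\Theta\quad\text{on }\R,
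\end{equation}
with $C$ independent of $K$.

Define $\Theta_n\in\mathscr C$ by $\Theta_n=\Theta$ on $[-n,n]$ and $\Theta_n''=\chi(\cdot/n)\Theta''$. Then $\Theta_n\le\Theta$, and $\Theta_n$ satisfies \eqref{theta} uniformly in $n$. For $n\le|\xi|\le2n$ this follows from $\Theta(2n)\le C\Theta(n)\le C\Theta_n(\xi)$. It extends to $|\xi|\ge2n$ because $\Theta_n$ is affine and increasing in $|\xi|$ there.

Since $Q_{\Theta_n}=0$ and $|g|\le L(1+|\xi|)$, inequality \eqref{ent} shows that Lemma \ref{gron} applies to $X=\int\Theta_n(u)dx$ with $b=\int\Theta(u_0)dx$. By Fatou's lemma,
\[
\E\sup_t\mathcal T_K(u(t))\le C\,\E\sup_t\int_{\T}\Theta(u(t))dx\le CK^{p-q}+C\int_{\T}|u_0|^p\min\big(1,|u_0/K|^{q-p}\big)dx .
\]
The right side tends to zero uniformly on $\K$. By monotonicity in $K$, also $\sup_t\mathcal T_K(u(t))\to0$ a.s., and \eqref{interp} gives continuity in $L^p$.
\end{proof}

\subsection{Kinetic solutions and existence for integrable data}
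We use the following facts from the revised version of \cite{DV}. Under H, for $u_0\in L^\infty$, equation \eqref{spde} has a unique kinetic solution $u$. Its paths start at $u_0$ and lie in $\cE_p$, with $\E\|u\|_{\cE_p}^p<\infty$, for every $p<\infty$. Any two such solutions satisfy $\E\|u(t)-\tilde u(t)\|_1\le\|u_0-\tilde u_0\|_1$. Finally, there is a finite nonnegative random measure $m$ such that, for $\psi\in C^1_c(\T\times\R)$,
\begin{multline}\label{kin}
\int_{\T}\int_{u(s)}^{u(t)}\psi\,d\xi\,dx=\int_s^t\!\!\int_{\T}\Big(\int_{-\infty}^{u}a\cdot\nabla_x\psi\,d\xi+\frac\eps2(\psi'|g|^2)(x,u)\Big)dx\,dr\\
+\sqrt\eps\int_s^t\Big(\int_{\T}(\psi g)(x,u)dx\Big)\cdot dW-\int_{\T\times(s,t]\times\R}\psi'\,dm .
\end{multline}

\begin{prp}\label{exist}
Assume H. Kinetic solutions are entropy solutions of \eqref{spde}. The map $u_0\mapsto u$ has a unique continuous extension from $L^1$ to $L^2(\Omega;\cE_1)$, and its values are entropy solutions.
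\end{prp}
\begin{proof}
Take $\psi=\Psi'\chi(\xi/n)$ in \eqref{kin}. For large $n$ we have $\nabla_x\psi=\nabla_x\Psi'$ and $\psi'=\Psi''+O(1/n)$. Letting $n\to\infty$ gives \eqref{ent}.

The mean $\E\int u(t)dx$ is conserved, so the contraction property implies that ordered data give ordered solutions, as in \cite{CT}. Let $\underline u$ and $\overline u$ start from $u_0\wedge\tilde u_0$ and $u_0\vee\tilde u_0$. Then $\|u-\tilde u\|_1\le X:=\int(\overline u-\underline u)dx$. The entropies $\pm\xi$ give $dX=Z\cdot dW$ with $|Z|\le LX$. By Lemma \ref{gron}, $\E\|u-\tilde u\|_{\cE_1}^2\le C\|u_0-\tilde u_0\|_1^2$, which gives the extension. Inequality \eqref{ent} passes to the limit, because $\Psi$ and $\Psi'g$ are Lipschitz in $\xi$, while $Q_\Psi$ and $\Psi''|g|^2$ are bounded and continuous in $\xi$.
\end{proof}

\section{Uniform large deviations and statement of the main results}
The skeleton equation associated with $h\in L^2([0,T];\ell^2)$ is
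\begin{equation}\label{skel}
\partial_tv+\dv A(v)=g(x,v)\cdot h(t),\qquad v(0)=u_0 .
\end{equation}
It is understood in the sense of Definition \ref{sol} with $\eps=0$. We show in Section 4 that it has a unique solution $\G(u_0,h)$. Define, with $\inf\emptyset=\infty$,
\[
I_{u_0}(\phi)=\inf\Big\{\frac12\int_0^T|h|^2dt:\ \G(u_0,h)=\phi\Big\},\qquad \Lambda_{u_0}(\mu)=\{\phi:I_{u_0}(\phi)\le\mu\}.
\]
Under H and for bounded $u_0$, the function $\G(u_0,h)$ is a bounded entropy solution, hence the kinetic solution of \eqref{skel}. So $I_{u_0}$ is the rate function of \cite{DWZZ}.

Recall that $I_{u_0}$ is a \emph{good rate function} on $\cE_p$ if the sets $\Lambda_{u_0}(\mu)$ are compact. The \emph{LDP} in $\cE_p$ means that for all Borel sets $B\subset\cE_p$,
\[
-\inf_{B^\circ}I_{u_0}\le\liminf_{\eps\to0}\eps\log\PP(u^\eps\in B)\le\limsup_{\eps\to0}\eps\log\PP(u^\eps\in B)\le-\inf_{\overline B}I_{u_0}.
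\]

\begin{dfn}[\cite{FW}; see also \cite{Sa}]\label{uldp}
The LDP in $\cE_p$ is \emph{uniform over $\K\subset L^p$} if for all $\varrho,\iota,\mu_0>0$ there is $\eps_0>0$ such that
\begin{align*}
\PP\big(\|u^\eps-\phi\|_{\cE_p}<\varrho\big)&\ge\exp\big(-(I_{u_0}(\phi)+\iota)/\eps\big),\\
\PP\big(\dist_{\cE_p}(u^\eps,\Lambda_{u_0}(\mu))\ge\varrho\big)&\le\exp\big(-(\mu-\iota)/\eps\big)
\end{align*}
whenever $\eps\le\eps_0$, $u_0\in\K$, $\phi\in\Lambda_{u_0}(\mu_0)$ and $0\le\mu\le\mu_0$.
\end{dfn}
For a single datum and a good rate function, these two bounds are equivalent to the LDP \cite[Chapter 3, \S3]{FW}.

\subsection{Statement of the main results}
In both theorems $u^\eps$ is any entropy solution of \eqref{spde}, on a stochastic basis that may depend on $\eps$ and $u_0$. Under H one may take the solution of Proposition \ref{exist}.

\begin{thm}\label{main}
Assume H0 and let $1\le p<\infty$.
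\begin{enumerate}
\item[(i)] For every $u_0\in L^p$, the family $u^\eps$ satisfies the LDP in $C([0,T];L^p(\T))$ with the good rate function $I_{u_0}$.
\item[(ii)] The LDP is uniform over every compact subset of $L^p$.
\item[(iii)] If ND holds, in particular if $A$ is real-analytic, the LDP is uniform over every $p$-uniformly integrable set. This includes all bounded subsets of $L^q$, $p<q\le\infty$.
\end{enumerate}
\end{thm}

The main theorem of \cite{DWZZ} follows from (i) with $p=1$, since $\cE_1$ embeds continuously in $L^1([0,T];L^1)$.

\begin{thm}\label{quant}
Assume H1 and fix $R_0,\mu_0>0$. Consider either of the following cases.
\begin{enumerate}
\item[(a)] $\K=\{u_0:\|u_0\|_\infty\le R_0,\ \|u_0(\cdot+z)-u_0\|_1\le R_0|z|^\sigma\text{ for all }z\}$ with $\sigma\in(0,1]$, and $\theta=\sigma/(1+\sigma)$.
\item[(b)] ND holds, $\K=\{u_0:\|u_0\|_\infty\le R_0\}$, and $\theta=\alpha/(24+\alpha)$. Here $\alpha$ is the exponent in \eqref{nd} for $R=(1+R_0)e^{2L\sqrt{2\mu_0T}}$.
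\end{enumerate}
Then there is a constant $C$ such that for all $\eps\in(0,1]$, $u_0\in\K$ and $2C\eps^\theta\le\varrho\le1$,
\begin{align}
\PP\big(\|u^\eps-\phi\|_{\cE_1}<\varrho\big)&\ge\frac14\exp\bigg(-\frac{I_{u_0}(\phi)}\eps-\sqrt{\frac{8I_{u_0}(\phi)}\eps}\bigg),&&\phi\in\Lambda_{u_0}(\mu_0),\label{qlow}\\
\PP\big(\dist_{\cE_1}(u^\eps,\Lambda_{u_0}(\mu))\ge\varrho\big)&\le\exp\bigg(-\frac\mu\eps\Big(1-\frac{C\eps^\theta}\varrho\Big)\bigg),&&0\le\mu\le\mu_0.\label{qup}
\end{align}
\end{thm}

\begin{remark}[Sharpness]
Take $g\equiv(1,0,0,\dots)$, so that $\int u^\eps(t)dx=\int u_0dx+\sqrt\eps\beta_1(t)$. Then \eqref{qlow} fails at $\phi=\G(u_0,0)$ if $\varrho=o(\sqrt\eps)$, whatever the flux. Thus the exponent $\theta=1/2$ for $BV$ data ($\sigma=1$) cannot be increased.

Suppose in addition that $N=1$, $A(\xi)=\xi^2/2$ and $u_0(x)=x$ on $(-\frac12,\frac12)$. Then $v=\G(u_0,0)=u_0/(1+t)$ and
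\[
u^\eps(t,x)=v\Big(t,x-\sqrt\eps\int_0^t\beta_1dr\Big)+\sqrt\eps\beta_1(t).
\]
The shock is displaced at arbitrarily small times, so $\sup_t\|u^\eps(t)-v(t)\|_\infty\ge1$ a.s. The lower bound is therefore false for $p=\infty$.
\end{remark}

\begin{remark}
We do not claim that \eqref{spde} is solvable under H0 or H1 alone. Corollary \ref{approx} gives a form of (i) in which existence is never an issue. The exponent in (b) has not been optimized, and we do not know whether ND can be removed from (iii).
\end{remark}

\section{Skeleton equation}
\subsection{Comparison with a bounded skeleton}
The following Kuznetsov-type estimate serves for both the deterministic and the stochastic parts of the proof. It requires no regularity of $u$, and no integrability beyond $L^1$.

\begin{prp}\label{comp}
Let $u$ be an entropy solution of \eqref{ctrl} and let $\tilde g$ satisfy H0. Let $v$ be an adapted process such that, almost surely, $|v|\le R$ and $v$ is an entropy solution of $\partial_tv+\dv A(v)=\tilde g(x,v)\cdot h$. Put $X=\|u-v\|_1$. For $\gamma>0$ and $\delta\in(0,1]$ there is a predictable process $Z$ with $|Z|\le L(1+R+X)$ such that, almost surely, for all $s\le t$,
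\begin{multline}\label{kuz}
X(t)\le X(s)+\int_s^t|h|\big(LX+L\bar\omega+\omega_g(\gamma)+d_R(g,\tilde g)\big)dr+\sqrt\eps\int_s^tZ\cdot dW\\
+\delta+2\bar\omega+C(t-s)\Big(\frac\eps\delta+\frac F\gamma\Big).
\end{multline}
Here $\bar\omega=\sup_{r\in[s,t]}\omega(v(r),\gamma)$, $F=\omega_A(\delta)$ and $C=C(N,L,R)$. If $A\in C^2$, one may instead take $F=\delta\bar\omega\sup_{|\xi|\le R+1}|A''(\xi)|$.
\end{prp}
\begin{proof}
Let $\eta$ be the convolution of $|\cdot|$ with an even mollifier supported in $[-\delta,\delta]$. Then $|\xi|\le\eta\le|\xi|+\delta$, $|\eta'|\le1$, $0\le\eta''\le C/\delta$ and $\int\eta''=2$. Let $\rho$ be the product of a mollifier on $V$ at scale $\gamma$ and a mollifier on $V^\perp$ at scale $\kappa$, each supported in the ball of that radius. Thus $\int|\Pi\nabla\rho|\le C/\gamma$. In integrals over the torus, $\rho$ is periodized. Set
\[
D(w,\tilde w)=\iint\rho(x-y)\,\eta(w(x)-\tilde w(y))\,dx\,dy,\qquad
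\omega_\kappa=\sup_{r\in[s,t],\,z\in\operatorname{supp}\rho}\|v(r,\cdot-z)-v(r)\|_1.
\]
On $[s,t]$ we have
\begin{equation}\label{DX}
X-\omega_\kappa\le D(u,v)\le X+\omega_\kappa+\delta .
\end{equation}

\emph{Step 1: doubling the variables.} For $\|w\|_\infty\le R$, the function $\Psi_w(x,\xi)=\int\rho(x-y)\eta(\xi-w(y))dy$ belongs to $\mathscr C$, and $\Psi_w'=\pm1$ for $\pm\xi\ge R+1$. The function $\Psi_w-\Psi_{\tilde w}$ and each of its derivatives are bounded by a constant times $\|w-\tilde w\|_1$. Hence \eqref{ent} on an interval starting at $t_i$ remains valid for $\Psi_w$ when $w$ is $\mathcal F_{t_i}$-measurable. This is clear if $w$ takes finitely many values, and it follows in general by approximation in $L^1$.

Take a partition $(t_i)$ of $[s,t]$ and write $u_i=u(t_i)$, $v_i=v(t_i)$. The increment of $D(u,v)$ over $[t_i,t_{i+1}]$ is
\[
\big[D(u_{i+1},v_i)-D(u_i,v_i)\big]+\big[D(u_{i+1},v_{i+1})-D(u_{i+1},v_i)\big].
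\]
Estimate the first bracket by \eqref{ent} for $u$, with $\Psi_{v_i}$. Estimate the second by the entropy inequality for the bounded function $v$, with the entropy $(y,\zeta)\mapsto\int\rho(x-y)\eta(u_{i+1}(x)-\zeta)dx$. That inequality holds pathwise for all entropies at once, so adaptedness is not needed there.

The resulting integrands are Lipschitz in the frozen arguments $v_i,u_{i+1}\in L^1$, with constant $C(1+\|u(r)\|_1)$, multiplied by $|h(r)|$ in the control terms. Both paths are uniformly continuous in $L^1$. So we may sum over $i$ and let the mesh tend to zero, the stochastic integrals converging in probability. We obtain
\begin{equation}\label{dbl}
D(u(t),v(t))\le D(u(s),v(s))+\int_s^t(J_1+J_2+J_3)\,dr+\sqrt\eps\int_s^tZ_\kappa\cdot dW,
\end{equation}
where, with $u=u(r,x)$, $v=v(r,y)$ and $\rho=\rho(x-y)$,
\begin{align*}
J_1&=\iint\nabla\rho\cdot E(u,v)\,dy\,dx,&
J_2&=\iint\rho\,\eta'(u-v)\big(g(x,u)-\tilde g(y,v)\big)\cdot h\,dy\,dx,\\
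J_3&=\frac\eps2\iint\rho\,\eta''(u-v)|g(x,u)|^2dy\,dx,&
Z_\kappa&=\iint\rho\,\eta'(u-v)g(x,u)\,dy\,dx,
\end{align*}
and
\[
E(\xi,\zeta)=\int_0^\xi\eta'(\xi'-\zeta)\,dA(\xi')+\int_0^\zeta\eta'(\xi-\zeta')\,dA(\zeta').
\]
In $J_1$ the integration in $y$ is performed first.

\emph{Step 2: the flux term.} Insert $\eta'(\xi)=\int\eta''(\lambda)1_{\{\lambda<\xi\}}d\lambda-1$ and use $A(\xi\vee\xi')+A(\xi\wedge\xi')=A(\xi)+A(\xi')$. This gives
\[
E(\xi,\zeta)=\Gamma(\xi,\zeta)+E_1(\xi)+E_2(\zeta),\qquad
\Gamma(\xi,\zeta)=\int\eta''(\lambda)\,B_\lambda\big(\zeta\wedge(\xi-\lambda)\big)\,d\lambda,
\]
where $B_\lambda=A-A(\cdot+\lambda)$ and $E_1,E_2$ are continuous. Functions of $x$ alone disappear on integrating in $y$. The bounded function $E_2(v(y))$ disappears on integrating in $x$. Therefore
\[
J_1=\int_{\T}\int_{\R^N}\nabla\rho(z)\cdot\big[\Gamma(u(x),v(x-z))-\Gamma(u(x),v(x))\big]dz\,dx .
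\]
For $n\perp V$ the function $n\cdot B_\lambda$ is constant. So the bracket lies in $V$, and $\nabla\rho$ may be replaced by $\Pi\nabla\rho$.

If $\zeta,\zeta'\in[-R,R]$, the numbers $\zeta\wedge(\xi-\lambda)$ and $\zeta'\wedge(\xi-\lambda)$ either coincide or both lie in $[-R,R]$. Hence $|\Gamma(\xi,\zeta)-\Gamma(\xi,\zeta')|\le4\omega_A(\delta)$ for every $\xi\in\R$. If $A\in C^2$, this difference is also at most $2\delta|\zeta-\zeta'|\sup_{[-R-1,R+1]}|A''|$. In both cases $|J_1|\le CF/\gamma$, with $\omega_\kappa$ in place of $\bar\omega$.

\emph{Step 3: the other terms.} We have
\[
|g(x,u)-\tilde g(y,v)|\le L|u-v|+|g(x,v)-g(y,v)|+|g(y,v)-\tilde g(y,v)|,
\]
so that $|J_2|\le|h|\big(LX+L\omega_\kappa+\omega_g(\gamma)+\omega_g(\kappa)+d_R(g,\tilde g)\big)$. The integrand of $J_3$ vanishes unless $|u|\le R+1$, so $J_3\le C\eps/\delta$. Also $|Z_\kappa|\le L(1+\|u\|_1)\le L(1+R+X)$.

Now let $\kappa\to0$. The range of each path of $v$ is compact in $L^1$, so $\limsup\omega_\kappa\le\bar\omega$. The map $z\mapsto\int\eta'(u(x)-v(x-z))g(x,u(x))dx$ is continuous, so $Z_\kappa$ converges pointwise to a process $Z$, which does not depend on $s,t$. By dominated convergence the stochastic integrals converge in probability. Now \eqref{DX} and \eqref{dbl} give \eqref{kuz} for fixed $s,t$, and then for all $s\le t$ by continuity.
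\end{proof}

\subsection{Existence, uniqueness and continuity}
Let $\eps=0$ and $h\in S_M$ in Proposition \ref{comp}. Sending $\delta\to0$ and then $\gamma\to0$, and using Gronwall's lemma, we find
\begin{equation}\label{stab}
\|u(t)-v(t)\|_1\le e^{L\int_s^t|h|dr}\Big(\|u(s)-v(s)\|_1+d_R(g,\tilde g)\int_s^t|h|\,dr\Big).
\end{equation}

Let $v$ be a bounded solution of \eqref{skel} with datum $v_0$, where $\|v_0\|_\infty\le R_0$. The entropy $\Psi=(1+\xi^2)^{q/2}$ satisfies $|\Psi'g|\le2qL\Psi$. Applying Gronwall's lemma, taking $q$-th roots and letting $q\to\infty$, we get
\begin{equation}\label{linf}
\|v(t)\|_\infty\le R:=(1+R_0)e^{2L\sqrt{MT}} .
\end{equation}
For $z\in\R^N$, the translate $v(\cdot+z)$ solves the equation with coefficient $g(\cdot+z,\cdot)$. So \eqref{stab} gives
\begin{equation}\label{trans}
\|v(t,\cdot+z)-v(t)\|_1\le C(L,M,T)\big(\|v_0(\cdot+z)-v_0\|_1+\omega_g(|z|)\big).
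\end{equation}

We write $(A_n,g_n)\to(A,g)$ if all these pairs satisfy H0 with a common constant, $A_n\to A$ locally uniformly, and $d_R(g_n,g)\to0$ for every $R$.

\begin{lemma}\label{cpt}
Let $(A_n,g_n)\to(A,g)$, let $h_n\to h$ weakly in $S_M$, and let $v_0\in L^\infty$. Suppose $v_n$ is a bounded solution of the skeleton equation with data $(A_n,g_n,h_n,v_0)$. Then $v_n$ converges in $\cE_1$ to a bounded solution with data $(A,g,h,v_0)$.
\end{lemma}
\begin{proof}
By \eqref{linf} the $v_n$ are uniformly bounded. Since $d_R(g_n,g)\to0$, we have $\sup_n\omega_{g_n}(\gamma)\to0$ as $\gamma\to0$. By \eqref{trans}, all the functions $v_n(t)$ lie in one compact subset of $L^1$.

The entropies $\pm\varphi(x)\xi$ give $|\int(v_n(t)-v_n(s))\varphi\,dx|\le C\|\varphi\|_{C^1}|t-s|^{1/2}$. So, for any mollifier $\rho$,
\[
\|v_n(t)-v_n(s)\|_1\le2\sup_{n,r}\|v_n(r)-\rho*v_n(r)\|_1+C_\rho|t-s|^{1/2}.
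\]
The first term is small when $\rho$ is concentrated. By the Arzel\`a--Ascoli theorem, $(v_n)$ is relatively compact in $\cE_1$.

Suppose $v_n\to v$ along a subsequence. Then $\int(\Psi'g_n)(x,v_n)dx\to\int(\Psi'g)(x,v)dx$ strongly in $L^2([0,T];\ell^2)$, so the pairing with $h_n$ converges. The other terms of \eqref{ent} converge by bounded convergence. Thus $v$ is a solution. It is unique by \eqref{stab}, so the whole sequence converges.
\end{proof}

\begin{thm}\label{skelthm}
For $u_0\in L^1$ and $h\in S_M$, equation \eqref{skel} has a unique entropy solution $\G(u_0,h)$. It is bounded if $u_0$ is bounded, and
\begin{equation}\label{lip}
\|\G(u_0,h)-\G(v_0,h)\|_{\cE_1}\le e^{L\sqrt{MT}}\|u_0-v_0\|_1 .
\end{equation}
If $u_0\in L^p$, $1\le p<\infty$, then $\G(u_0,\cdot):S_M\to\cE_p$ is continuous. Consequently the infimum defining $I_{u_0}$ is attained when finite, and $\Lambda_{u_0}(\mu)=\G(u_0,S_{2\mu})$ is compact in $\cE_p$.
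\end{thm}
\begin{proof}
Let $u_0$ be bounded. By truncation, mollification and projection onto finitely many coordinates, choose $(A_n,g_n)\to(A,g)$ and $h_n\to h$ in $S_M$, all smooth and bounded together with their derivatives. Kruzhkov's theorem \cite{Kr} provides bounded weak solutions $v_n\in\cE_1$ that satisfy the entropy inequalities for all $(\xi-k)^+$ and all nonnegative test functions. They satisfy \eqref{ent} by superposition, because for $|\xi|\le K$,
\[
\Psi(x,\xi)=\Psi(x,-K)+\Psi'(x,-K)(\xi+K)+\int_{-K}^K\Psi''(x,k)(\xi-k)^+dk .
\]
Lemma \ref{cpt} now gives a bounded solution of \eqref{skel}. It also gives its continuity in $h$ with values in $\cE_1$.

For $u_0\in L^1$, the solutions with truncated data are Cauchy in $\cE_1$, uniformly in $h\in S_M$, by \eqref{stab}. The limit is a solution, as in Proposition \ref{exist}, and it is continuous in $h$. Only one of the two solutions in \eqref{stab} needs to be bounded. Hence every solution equals this limit, and \eqref{lip} holds.

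Continuity with values in $\cE_p$ follows from \eqref{interp} and Lemma \ref{tail}. The last assertions follow from the compactness of $S_M$.
\end{proof}

By uniqueness, $\G(u_0,h)(t)$ depends only on $h|_{[0,t]}$. Thus $\G(u_0,h)$ is adapted when $h\in\mathcal A_M$.

\subsection{The regularizing effect}
The next result is a variant of the regularity theorem of \cite{LPT}. We need its dependence on $t$, and we need it along $V$ only, so we include the velocity averaging argument.

\begin{prp}\label{smooth}
Assume ND. Let $\|v_0\|_\infty\le R_0$, $h\in S_M$ and $v=\G(v_0,h)$. Let $\alpha$ be the exponent in \eqref{nd} for the $R$ of \eqref{linf}. Then, with $C$ independent of $v_0$ and $h$,
\[
\omega(v(t),\gamma)\le C(\gamma/t)^{\alpha/24},\qquad0<\gamma\le t\le T .
\]
\end{prp}
\begin{proof}
\emph{Step 1: the unforced equation.} Let $w$ solve $\partial_tw+\dv A(w)=0$ with $|w(0)|\le R$, so that $|w|\le R$ by the maximum principle. By \cite{LPT}, the function $f=1_{0<\xi<w}-1_{w<\xi<0}$ satisfies
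\[
\partial_tf+a(\xi)\cdot\nabla f=\partial_\xi m,
\]
where $m\ge0$ is a measure carried by $\{|\xi|\le R\}$, of mass at most $R^2/2$. Put
\[
w_{s,\tau}(x)=\int f(s,x-\tau a(\xi),\xi)\,d\xi .
\]
Test the equation on $r\in[s,s+\tau]$ with $\varphi(x+(s+\tau-r)a(\xi))$. Since $a'(\xi)\in V$, we get
\begin{equation}\label{duh}
\Big|\int_{\T}(w(s+\tau)-w_{s,\tau})\varphi\,dx\Big|\le C\tau\|\Pi\nabla\varphi\|_\infty\,m([s,s+\tau]),
\end{equation}
where $m(J)$ is the mass of $m$ in the time interval $J$.

Let $P_\ell$ be convolution with the centered Gaussian measure of covariance $\ell^2\Pi$, and let $D_\ell=P_{\ell/2}-P_\ell$. Then $\|\Pi\nabla P_\ell\varphi\|_\infty\le C\ell^{-1}\|\varphi\|_\infty$. By \eqref{duh} and duality,
\begin{equation}\label{av1}
\|D_\ell(w(s+\tau)-w_{s,\tau})\|_1\le C\tau\ell^{-1}m([s,s+\tau]).
\end{equation}
Next take Fourier coefficients in $x$, and use $1_{[0,\tau_0]}(\tau)\le e^{1-|\tau|/\tau_0}$. For $k\in\mathbb Z^N$ with $\Pi k\neq0$,
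\[
\frac1{\tau_0}\int_0^{\tau_0}|\hat w_{s,\tau}(k)|^2d\tau
\le C\iint\frac{|\hat f(s,k,\xi)|\,|\hat f(s,k,\zeta)|\,d\xi\,d\zeta}{1+\tau_0^2|\Pi k\cdot(a(\xi)-a(\zeta))|^2}
\le\frac{C}{(\tau_0|\Pi k|)^{\alpha}}\int|\hat f(s,k,\xi)|^2d\xi .
\]
The last step is Schur's test: by \eqref{nd}, the integral of the kernel over $\xi\in[-R,R]$ is at most $C\sum_{i\ge0}4^{-i}(2^i/(\tau_0|\Pi k|))^\alpha$. The symbol of $D_\ell$ is bounded by $C\min(1,\ell^2|\Pi k|^2)$, and $\iint|f(s)|^2dx\,d\xi\le R$. Plancherel's identity therefore gives
\begin{equation}\label{av2}
\frac1{\tau_0}\int_0^{\tau_0}\|D_\ell w_{s,\tau}\|_2^2\,d\tau\le C(\ell/\tau_0)^\alpha .
\end{equation}

For $\ell\le t$ choose $\tau_0=\frac14\ell^{2/3}t^{1/3}\le t/4$, and average over $s\in(0,t/2)$ and $\tau\in(0,\tau_0)$. The sum $s+\tau$ has density $2/t$ on $[t/4,t/2]$, and $\int_0^{t/2} m([s,s+\tau])ds\le\tau R^2/2$. So \eqref{av1} and \eqref{av2} yield
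\[
\frac1t\int_{t/4}^{t/2}\|D_\ell w(r)\|_1dr\le C\Big(\frac\ell{\tau_0}\Big)^{\alpha/2}+\frac{C\tau_0^2}{\ell t}\le C\Big(\frac\ell t\Big)^{\alpha/6}.
\]
Since $w-P_\ell w=\sum_{i\ge0}D_{2^{-i}\ell}w$ in $L^1$, the same bound holds for $w-P_\ell w$. Moreover,
\[
\omega(w(r),\gamma)\le2\|w(r)-P_\ell w(r)\|_1+CR\gamma/\ell ,
\]
and $\omega(w(r),\gamma)$ is nonincreasing in $r$ by \eqref{stab} with $h=0$. Taking $\ell=\sqrt{\gamma t}$, we conclude that
\begin{equation}\label{free}
\omega(w(t),\gamma)\le C(\gamma/t)^{\alpha/12},\qquad 0<\gamma\le t .
\end{equation}

\emph{Step 2: the control.} Let $\tau=\sqrt{\gamma t}\in[\gamma,t]$ and let $w$ be the unforced solution with $w(0)=v(t-\tau)$. Apply \eqref{stab} after a shift in time, with $\tilde g=0$. It gives $\|v(t)-w(\tau)\|_1\le C\sqrt\tau\le C\sqrt T(\gamma/t)^{1/4}$. By \eqref{free}, $\omega(w(\tau),\gamma)\le C(\gamma/t)^{\alpha/24}$. The two bounds prove the claim.
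\end{proof}

\section{Large deviations}
\subsection{Convergence of the controlled equation}
For $\K\subset L^p$ define
\[
\Delta_p(\eps,M,\K)=\sup\E\big[1\wedge\|u-\G(u_0,h)\|_{\cE_p}\big].
\]
The supremum is over all stochastic bases, all $u_0\in\K$ and $h\in\mathcal A_M$, and all entropy solutions $u$ of \eqref{ctrl}.

\begin{thm}\label{conv}
For $\K$ as in (ii) or (iii) of Theorem \ref{main} and every $M$, we have $\Delta_p(\eps,M,\K)\to0$ as $\eps\to0$. In cases (a) and (b) of Theorem \ref{quant}, we have $\Delta_1(\eps,2\mu_0,\K)\le C\eps^\theta$.
\end{thm}
\begin{proof}
By \eqref{interp} and Lemma \ref{tail}, applied to both $u$ and $\G(u_0,h)$, it suffices to treat $p=1$.

Let $v_0$ be the truncation of $u_0$ at a height $R_0$. In cases (a) and (b) we use the given $R_0$, so that $v_0=u_0$. Let $v=\G(v_0,h)$ and $X=\|u-v\|_1$, and let $R$ be as in \eqref{linf}. We shall prove inequalities of the form
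\begin{equation}\label{goal}
X(t)\le X(0)+\mathsf e+L\int_0^t|h|X\,dr+\sqrt\eps\int_0^tZ\cdot dW,\qquad|Z|\le L(1+R+X),
\end{equation}
with a deterministic error $\mathsf e$. Given \eqref{goal}, apply Lemma \ref{gron} with $c=L$ and $b=X(0)+\mathsf e+(1+R)\sqrt\eps$. Together with \eqref{lip}, it yields
\begin{equation}\label{concl}
\E\|u-\G(u_0,h)\|_{\cE_1}\le C_0\big(\|u_0-v_0\|_1+\mathsf e+(1+R)\sqrt\eps\big).
\end{equation}
The constant $C_0=C_0(L,M,T)$ does not depend on $R_0$. The constants $C$ below may depend on $R_0$, but not on $u_0$, $h$ or $\eps$.

\emph{Step 1: compact sets and case (a).} Use Proposition \ref{comp} with $s=0$ and $\tilde g=g$. Truncation does not increase $\omega$, so \eqref{trans} gives $\bar\omega\le C(\omega(u_0,\gamma)+\omega_g(\gamma))$. Hence \eqref{goal} holds with
\begin{equation}\label{e1}
\mathsf e=C\Big(\omega(u_0,\gamma)+\omega_g(\gamma)+\delta+\frac\eps\delta+\frac{\omega_A(\delta)}\gamma\Big),\qquad C=C(N,L,R,M,T).
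\end{equation}
For compact $\K$, take the supremum in \eqref{concl}. Then let $\eps\to0$, $\delta\to0$, $\gamma\to0$ and $R_0\to\infty$, in this order. This shows that $\Delta_1\to0$.

In case (a) we have $\bar\omega\le C\gamma^\sigma$ for $\gamma\le1$. The second choice of $F$ gives
\[
\mathsf e=C(\gamma^\sigma+\delta+\eps/\delta+\delta\gamma^{\sigma-1}).
\]
With $\gamma=\delta=\eps^{1/(1+\sigma)}$ this is at most $C\eps^\theta$. Since $\theta\le1/2$, \eqref{concl} gives $\Delta_1\le C\eps^\theta$.

\emph{Step 2: non-compact sets and case (b).} Assume ND and put $\sigma=\alpha/24$. For $j\ge0$ set
\[
t_j=2^{-j}T,\qquad\delta_j=(2^{-j}\eps)^{1/(1+\sigma)},\qquad\gamma_j=t_{j+1}\delta_j .
\]
Apply Proposition \ref{comp} with parameters $(\gamma_j,\delta_j)$, with $s=t_{j+1}$ and $t\in[t_{j+1},t_j]$, and with the second choice of $F$. Call the resulting process $Z_j$. Proposition \ref{smooth} gives $\bar\omega\le C\delta_j^\sigma$. Since $t-s\le t_{j+1}$,
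\[
(t-s)\frac\eps{\delta_j}\le T\delta_j^\sigma,\qquad(t-s)\frac F{\gamma_j}\le C\,\frac{t_{j+1}\delta_j}{\gamma_j}\,\bar\omega\le C\delta_j^\sigma .
\]
As $\gamma_j\le\gamma_0$ and $\delta_j\le\delta_j^\sigma$, we obtain for $t\in[t_{j+1},t_j]$
\[
X(t)\le X(t_{j+1})+\int_{t_{j+1}}^t|h|\big(LX+\omega_g(\gamma_0)\big)dr+\sqrt\eps\int_{t_{j+1}}^tZ_j\cdot dW+C\delta_j^\sigma ,
\]
with $C$ independent of $j$.

Put $Z=\sum_jZ_j1_{(t_{j+1},t_j]}$. This process is predictable and $|Z|\le L(1+R+X)$. Add the inequalities from time $t_n$ up to time $t$, and let $n\to\infty$. Both $X$ and $\int_0^\cdot Z\cdot dW$ are continuous at $0$, and $\sum_j\delta_j^\sigma\le C\eps^{\sigma/(1+\sigma)}$. Hence \eqref{goal} holds with
\[
\mathsf e=C\eps^{\sigma/(1+\sigma)}+\sqrt{MT}\,\omega_g\big(T\eps^{1/(1+\sigma)}\big).
\]
No modulus of continuity of $u_0$ appears in this error. By \eqref{concl},
\[
\limsup_{\eps\to0}\Delta_1(\eps,M,\K)\le C_0\sup_{u_0\in\K}\|(|u_0|-R_0)^+\|_1 .
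\]
The right side tends to zero as $R_0\to\infty$, by uniform integrability. In case (b) we have $v_0=u_0$ and $\omega_g(\gamma)\le L_1\gamma$, so $\Delta_1\le C\eps^{\sigma/(1+\sigma)}=C\eps^\theta$.
\end{proof}

\subsection{Proof of the main results}
\begin{prp}\label{change}
Let $u^\eps$ be an entropy solution of \eqref{spde} with $u_0\in\K\subset L^p$. Let $\Delta=\Delta_p(\eps,2\mu_0,\K)$ and $\varrho\in(0,1]$. For $0\le\mu\le\mu_0$,
\begin{equation}\label{up}
\PP\big(\dist_{\cE_p}(u^\eps,\Lambda_{u_0}(\mu))\ge\varrho\big)\le\exp\Big(-\frac\mu\eps\Big(1-\frac\Delta\varrho\Big)\Big).
\end{equation}
If $\varrho\ge2\Delta$ and $I=I_{u_0}(\phi)\le\mu_0$, then
\begin{equation}\label{low}
\PP\big(\|u^\eps-\phi\|_{\cE_p}<\varrho\big)\ge\tfrac14\exp\big(-I/\eps-\sqrt{8I/\eps}\big).
\end{equation}
\end{prp}
\begin{proof}
Both parts use the following observation. Suppose that $h\in\mathcal A_{2\mu_0}$ and that $W'=W-\eps^{-1/2}\int_0^\cdot h\,dr$ is a cylindrical Wiener process under a measure equivalent to $\PP$. Substituting in \eqref{ent} shows that, under this measure, $u^\eps$ is an entropy solution of \eqref{ctrl} driven by $W'$. So the event $\{\|u^\eps-\G(u_0,h)\|_{\cE_p}\ge\varrho\}$ has measure at most $\Delta/\varrho$.

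\emph{Lower bound.} Choose a deterministic $h$ with $\G(u_0,h)=\phi$ and $\int_0^T|h|^2dt=2I$. Define $\Q$ by
\[
\frac{d\Q}{d\PP}=\exp\Big(\eps^{-1/2}\int_0^Th\cdot dW-\frac I\eps\Big)=\exp\Big(\eps^{-1/2}Y+\frac I\eps\Big),\qquad Y=\int_0^Th\cdot dW' .
\]
Under $\Q$, the process $W'$ is a cylindrical Wiener process and $Y$ is centered with variance $2I$. By the observation and Chebyshev's inequality, the event $\{\|u^\eps-\phi\|_{\cE_p}<\varrho,\ Y\le\sqrt{8I}\}$ has $\Q$-probability at least $1/4$. Integrating $d\PP/d\Q$ over this event gives \eqref{low}.

\emph{Upper bound.} Let $B$ be the event in \eqref{up}. We may assume $\PP(B)>0$ and $\mu>0$. For $\kappa>0$ consider the c\`adl\`ag martingale
\[
Y_t=\E\Big[\frac{1_B+\kappa}{\PP(B)+\kappa}\,\Big|\,\mathcal F_t\Big],
\]
and put $\Q=Y_T\PP$. The martingale is bounded away from zero, and $Y\le1/\PP(B)$. Its Kunita--Watanabe decomposition can be written as
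\[
Y=Y_0+\int_0^\cdot Y_{r-}\,\vartheta\cdot dW+Y^\perp,
\]
with $\vartheta$ predictable and $Y^\perp$ orthogonal to every $\beta_k$.

Apply It\^o's formula to $Y\log Y$. The jump terms are nonnegative by convexity. The continuous part of the bracket of $Y$ dominates $\int Y^2|\vartheta|^2dr$. Also $\E[Y_0\log Y_0]\ge0$ by Jensen's inequality. We obtain F\"ollmer's bound
\begin{equation}\label{foll}
\frac12\E_\Q\int_0^T|\vartheta|^2dr=\frac12\E\int_0^TY|\vartheta|^2dr\le\E[Y_T\log Y_T]\le-\log\PP(B).
\end{equation}
Now let
\[
\tau=T\wedge\inf\Big\{t:\eps\int_0^t|\vartheta|^2dr\ge2\mu\Big\},\qquad h=\sqrt\eps\,\vartheta1_{[0,\tau]}\in\mathcal A_{2\mu},\qquad\Q'=Y_\tau\PP .
\]
By Girsanov's theorem and L\'evy's characterization, $W'$ is a cylindrical Wiener process under $\Q'$. Since $\G(u_0,h)\in\Lambda_{u_0}(\mu)$, the observation gives $\Q'(B)\le\Delta/\varrho$.

The measures $\Q$ and $\Q'$ agree on $\{\tau=T\}$. By \eqref{foll} and Markov's inequality,
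\[
\Q(B)\le\Q'(B)+\Q(\tau<T)\le\frac\Delta\varrho-\frac\eps\mu\log\PP(B).
\]
As $\kappa\to0$ the left side tends to $1$, which proves \eqref{up}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{quant}]
The paths of $u^\eps$ lie in $\cE_p$ by Lemma \ref{tail}, and $I_{u_0}$ is good by Theorem \ref{skelthm}. In Definition \ref{uldp} it suffices to consider $\varrho\le1$. By Theorem \ref{conv}, $\Delta\to0$ for the sets in (ii) and (iii). So \eqref{up} and \eqref{low} give the two required bounds for all small $\eps$. Analytic fluxes are covered by Lemma \ref{analytic}. Part (i) is the case $\K=\{u_0\}$. Finally, inserting $\Delta\le C\eps^\theta$ in Proposition \ref{change} gives \eqref{qlow} and \eqref{qup}.
\end{proof}

As noted in the proof of Theorem \ref{skelthm}, every pair $(A,g)$ satisfying H0 is a limit of pairs satisfying H, for which solutions exist. The large deviations do not depend on how, or how fast, the regularization is removed.

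\begin{cor}\label{approx}
Let each pair $(A_\eps,g_\eps)$ satisfy H, and let $(A_\eps,g_\eps)\to(A,g)$ as $\eps\to0$ in the sense of Section 4.2. Let $u_0\in L^p$, $1\le p<\infty$. Then the solutions of \eqref{spde} with coefficients $(A_\eps,g_\eps)$ satisfy the LDP in $\cE_p$ with the rate function $I_{u_0}$ of $(A,g)$.
\end{cor}
\begin{proof}
Let $\G_\eps$ be the skeleton map of $(A_\eps,g_\eps)$, and let $u$ solve \eqref{ctrl} with these coefficients. The constants in \eqref{concl} and \eqref{e1} do not depend on $\eps$. We have $\omega_{A_\eps}\le\omega_A+o(1)$ and $\omega_{g_\eps}\le\omega_g+o(1)$, and $\omega(u_0,\gamma)$ is at most the modulus of $u_0$ in all directions. Hence $\E\|u-\G_\eps(u_0,h)\|_{\cE_1}\to0$, uniformly in $h\in\mathcal A_M$ and in the stochastic basis.

Lemma \ref{cpt} and the compactness of $S_M$ give $\sup_{h\in S_M}\|\G_\eps(u_0,h)-\G(u_0,h)\|_{\cE_1}\to0$ for bounded $u_0$. By \eqref{lip} this extends to all $u_0\in L^1$. By \eqref{interp} and Lemma \ref{tail}, $\E[1\wedge\|u-\G(u_0,h)\|_{\cE_p}]\to0$ with the same uniformity. This convergence and Theorem \ref{skelthm} are all that the proof of Proposition \ref{change} uses.
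\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BM} S. R. Behera, A. K. Majee, Stochastic fractional conservation laws: large deviation principle, central limit theorem and moderate deviation principle, arXiv:2306.04294.
\bibitem{BoD} M. Bou\'e, P. Dupuis, A variational representation for certain functionals of Brownian motion, \emph{Ann. Probab.} 26 (1998), 1641--1659.
\bibitem{BD} A. Budhiraja, P. Dupuis, A variational representation for positive functionals of infinite dimensional Brownian motion, \emph{Probab. Math. Statist.} 20 (2000), 39--61.
\bibitem{CCW} A. Carbery, M. Christ, J. Wright, Multidimensional van der Corput and sublevel set estimates, \emph{J. Amer. Math. Soc.} 12 (1999), 981--1015.
\bibitem{CDK} G.-Q. Chen, Q. Ding, K. H. Karlsen, On nonlinear stochastic balance laws, \emph{Arch. Ration. Mech. Anal.} 204 (2012), 707--743.
\bibitem{CP} G.-Q. Chen, P. H. C. Pang, Nonlinear anisotropic degenerate parabolic-hyperbolic equations with stochastic forcing, arXiv:1903.02693.
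\bibitem{CT} M. G. Crandall, L. Tartar, Some relations between nonexpansive and order preserving mappings, \emph{Proc. Amer. Math. Soc.} 78 (1980), 385--390.
\bibitem{DV} A. Debussche, J. Vovelle, Scalar conservation laws with stochastic forcing, \emph{J. Funct. Anal.} 259 (2010), 1014--1042; revised version, arXiv:1001.5415v2.
\bibitem{DWZZ} Z. Dong, J.-L. Wu, R. Zhang, T. Zhang, Large deviation principles for first-order scalar conservation laws with stochastic forcing, \emph{Ann. Appl. Probab.} 30 (2020), 324--367; arXiv:1806.02955.
\bibitem{FG} B. Fehrman, B. Gess, Non-equilibrium large deviations and parabolic-hyperbolic PDE with irregular drift, \emph{Invent. Math.} 234 (2023), 573--636.
\bibitem{FN} J. Feng, D. Nualart, Stochastic scalar conservation laws, \emph{J. Funct. Anal.} 255 (2008), 313--373.
\bibitem{Fo} H. F\"ollmer, An entropy approach to the time reversal of diffusion processes, in \emph{Stochastic Differential Systems}, Lect. Notes Control Inf. Sci. 69, Springer, 1985, 156--163.
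\bibitem{FW} M. I. Freidlin, A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed., Springer, 2012.
\bibitem{FrG} P. K. Friz, B. Gess, Stochastic scalar conservation laws driven by rough paths, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 933--963.
\bibitem{GH} B. Gess, M. Hofmanov\'a, Well-posedness and regularity for quasilinear degenerate parabolic-hyperbolic SPDE, \emph{Ann. Probab.} 46 (2018), 2495--2544.
\bibitem{Ki} J. U. Kim, On a stochastic scalar conservation law, \emph{Indiana Univ. Math. J.} 52 (2003), 227--256.
\bibitem{Kr} S. N. Kruzhkov, First order quasilinear equations in several independent variables, \emph{Mat. Sb.} 81 (1970), 228--255.
\bibitem{Ku} N. N. Kuznetsov, Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation, \emph{USSR Comput. Math. Math. Phys.} 16 (1976), 105--119.
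\bibitem{Le} C. L\'eonard, Girsanov theory under a finite entropy condition, in \emph{S\'eminaire de Probabilit\'es XLIV}, Springer, 2012, 429--465.
\bibitem{LPT} P.-L. Lions, B. Perthame, E. Tadmor, A kinetic formulation of multidimensional scalar conservation laws and related equations, \emph{J. Amer. Math. Soc.} 7 (1994), 169--191.
\bibitem{LZ} R. Liu, R. Zhang, Well-posedness and large deviations for the obstacle problem of first-order stochastic conservation laws, arXiv:2607.28238.
\bibitem{Ma} M. Mariani, Large deviations principles for stochastic scalar conservation laws, \emph{Probab. Theory Related Fields} 147 (2010), 607--648.
\bibitem{MSZ} A. Matoussi, W. Sabbagh, T. Zhang, Large deviation principles of obstacle problems for quasilinear stochastic PDEs, \emph{Appl. Math. Optim.} 83 (2021), 849--879.
\bibitem{Sa} M. Salins, Equivalences and counterexamples between several definitions of the uniform large deviations principle, \emph{Probab. Surv.} 16 (2019), 99--142.
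\bibitem{ST} M. Salins, E. Theewis, Uniform large deviation principles for the stochastic heat equation over unbounded sets of initial data, arXiv:2608.19753.
\bibitem{VW} G. Vallet, P. Wittbold, On a stochastic first-order hyperbolic equation in a bounded domain, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 12 (2009), 613--651.
\end{thebibliography}
\end{document}
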